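\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\title{Time-periodic transonic shocks in general nozzles\\ under large and discontinuous boundary forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
\begin{minipage}{130mm}\small
\textbf{Abstract}: We study the quasi-one-dimensional barotropic Euler equations with time-periodic inflow and exit density. We prove that a time-periodic transonic shock exists whenever the slope of the nozzle is nonzero at the corresponding steady shock positions. It is exponentially stable if this slope is positive and unstable if it is negative. The existence statement fails if the slope is zero. There is no smallness condition on the nozzle and no bound on the Mach number. The boundary data may be discontinuous and of large amplitude: only their total variation per unit time has to be small. For $C^1$ data with small derivative the periodic flow is piecewise $C^1$.\\
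\textbf{Keywords}: Barotropic Euler equations, Nozzle flow, Transonic shock, Time-periodic entropy solution, Front tracking, Exponential stability\\
\textbf{Mathematics Subject Classification}: 35B10, 35L65, 35L67, 35Q31, 76H05.
\end{minipage}
\end{center}

\section{Introduction}

A normal shock in a duct moves when the inflow or the back pressure changes. In the experiments of Bruce and Babinsky \cite{BB}, a periodic back pressure makes it oscillate periodically. We ask which nozzles, shocks and periodic data produce such a response, and when the response is stable.

Steady shocks in nozzles were described by Courant and Friedrichs \cite{CF}; see also \cite{EGM}. In 1982, Liu \cite{Liu82} showed for slowly varying ducts that a standing shock is stable where the duct widens and unstable where it narrows. Xin and Yin \cite{XY} obtained results of this kind for piecewise smooth symmetric flows. In 2013, Rauch, Xie and Xin \cite{RXX} proved that steady isentropic shocks of any strength, in divergent nozzles of any slope, are exponentially stable under smooth perturbations. Ohnawa and Suzuki \cite{OS} recently treated $H^2$ perturbations of flows which also pass through a sonic throat. In the last two works the boundary data do not depend on time.

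Periodic boundary data were studied for shock-free solutions by Yuan \cite{Yuan} and Qu \cite{Qu}. In 2025, Zhang, Qu and Yu \cite{ZQY} constructed a stable time-periodic transonic shock for the isothermal gas. They assume that the relative slope of the nozzle is positive and small, that the inlet Mach number is below $2+\sqrt3$, and that the data are $C^1$ close to constants. They also report an isentropic result of Zhou under an implicit condition on the inflow. In 2026, Qu, Wang, Yu and Zhang \cite{QWYZ} passed to the full Euler system, and Qu and Wang \cite{QW} to the Euler--Poisson system. Both papers keep $C^1$ small perturbations, a smallness condition on the source term, and a bound on the Mach number (in \cite{QWYZ}, only for small adiabatic exponents). The stability of periodic transonic flows in a general nozzle is stated as open in \cite{QWYZ}. We settle this question for barotropic gases, and for a much wider class of data.

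We consider
\begin{equation}\label{euler}
(a\rho)_t+(a\rho u)_x=0,\qquad (a\rho u)_t+\big(a\rho u^2+ap(\rho)\big)_x=a'p(\rho),\qquad 0<x<L,
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
\big(\rho(t,0),\,u(t,0),\,\rho(t,L)\big)=b(t).
\end{equation}
We write $U=(\rho,\rho u)$ and $f(U)=(\rho u,\rho u^2+p)$. The area $a\in C^2([0,L])$ is positive. The pressure $p$ is smooth on $(0,\infty)$, with $c^2=p'>0$ and $(\rho c)'>0$. This includes the isothermal gas and all isentropic polytropic gases.

\begin{definition}
A {\rm steady transonic shock} with data $b\in\mathbb R^3$ is a stationary weak solution $U_b$ of \eqref{euler}--\eqref{bc} with a single jump, at $x_b\in(0,L)$, which is $C^1$ with $u>c$ on $[0,x_b]$ and $C^1$ with $0<u<c$ on $[x_b,L]$. Its two branches, continued as steady flows slightly beyond $x_b$, are denoted by $U_{b,l}$ and $U_{b,r}$.
\end{definition}

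Our only structural assumption is the following.
\begin{itemize}
\item[(H)] $K\subset\mathbb R^3$ is compact, $(U_b)_{b\in K}$ is a family of steady transonic shocks with $x_b$ continuous in $b$, and either $a'(x_b)>0$ on $K$ or $a'(x_b)<0$ on $K$.
\end{itemize}
For boundary data $b(\cdot)$ we put
\[
\cV(b)=\sup_t\TV(b;[t,t+1]).
\]
For a state $U$ with its transonic shock at $\gamma$, and for $b\in K$, we put
\[
N(U,b)=|\gamma-x_b|+\|U-U_{b,l}\|_{BV(0,\gamma)}+\|U-U_{b,r}\|_{BV(\gamma,L)},
\]
where $\|\cdot\|_{BV}=\|\cdot\|_{L^\infty}+\TV$. We work with \emph{admissible} solutions (Definition~\ref{Dadm}). These are entropy solutions obtained as limits of approximations of front tracking type. They are determined by their data, and they include the piecewise $C^1$ solutions that are $C^1$ close to a steady shock.

\begin{theorem}\label{t1}
(Existence of the time-periodic solution) Assume {\rm(H)}. There are $\epsilon_1,\delta,C_E>0$, with $2C_E\epsilon_1\le\delta$, such that the following holds for all $T>0$, $0<\epsilon\le\epsilon_1$ and all $T$-periodic $b:\mathbb R\to K$ with $\cV(b)\le\epsilon$.\\
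1) Problem \eqref{euler}--\eqref{bc} has a $T$-periodic admissible solution $U^{(T)}$ with a Lipschitz transonic shock $x=\gamma^{(T)}(t)$, and
\[
\sup_tN(U^{(T)}(t),b(t))+\|{\gamma^{(T)}}'\|_{L^\infty}\le C_E\epsilon .
\]
2) It is the only admissible solution on $\mathbb R\times[0,L]$ with $\sup_tN(U(t),b(t))\le\delta$.\\
3) If $b\in C^1$ and $|b'|\le\epsilon$, then $\gamma^{(T)}\in C^2$ and $U^{(T)}$ is $C^1$ up to the shock on either side. On each side, with the corresponding branch of $U_{b(t)}$,
\[
|\partial_tU^{(T)}|+|\partial_x(U^{(T)}-U_{b(t)})|+|{\gamma^{(T)}}''|\le C_E\epsilon .
\]
\end{theorem}

\begin{theorem}\label{t2}
(Stability and instability) There are $\epsilon_2\in(0,\epsilon_1]$ and $C_S,\beta>0$, independent of $T$, such that the following holds in the setting of Theorem~\ref{t1} when $\epsilon\le\epsilon_2$.\\
1) Let $a'(x_b)>0$. Every $U_0$ with $N(U_0,b(0))\le\epsilon$ generates a global admissible solution $U$, with shock $\gamma$. It satisfies $N(U(t),b(t))\le C_S\epsilon$ and
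\[
\|U(t)-U^{(T)}(t)\|_{L^1}+|\gamma(t)-\gamma^{(T)}(t)|\le C_Se^{-\beta t}\|U_0-U^{(T)}(0)\|_{L^1}.
\]
2) In 1), suppose also that $b\in C^1$, $|b'|\le\epsilon$, that $U_0$ is within $\epsilon$ of $U_{b(0)}$ in $C^1$ on each side of its shock, and that the $C^1$ compatibility conditions hold. Then $U$ is piecewise $C^1$ and, for $x$ outside the interval between the two shocks,
\[
|U(t,x)-U^{(T)}(t,x)|+|\gamma'(t)-{\gamma^{(T)}}'(t)|\le C_S\epsilon e^{-\beta t/2}.
\]
3) Let $a'(x_b)<0$. There are data $U_0$, with $\|U_0-U^{(T)}(0)\|_{BV(0,L)}$ arbitrarily small, whose solutions reach $N(U(t),b(t))>\delta$ in finite time.
\end{theorem}

\begin{theorem}\label{t3}
(The slope must not vanish) Let $U_*$ be a steady transonic shock with data $b_*$ and position $x^*$, and let $a'(x^*)=0$. For every $C_*>0$ and all sufficiently small $\epsilon>0$, the constant data $b_*+(0,0,\epsilon)$ admit no time-periodic weak solution with $\sup_tN(U(t),b_*)\le C_*\epsilon$.
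\end{theorem}

The main difficulty is that a steep nozzle couples the two acoustic families strongly. The energy of the linearized problem still decays, but energy estimates do not close in $BV$. We apply the inverse of the linearized operator to the difference of two solutions. This gains one derivative, so the energy estimate tolerates errors which are only measures. The same quantity serves as a corrector which removes the coupling from the $L^1$ estimate. The result is a Lyapunov functional which decreases for either sign of $a'(x_b)$, and which is positive when $a'(x_b)>0$. Comparing a solution with its own time translates then bounds the total variation for all time.

Several ingredients come from earlier work. Steady flows were used as building blocks of a scheme by Liu \cite{Liu79}. The estimates at the fronts follow the ideas of Bressan, Liu and Yang \cite{BLY}, in the averaged matrix form of Hu and LeFloch \cite{HL}. The energy with a term for the shock displacement is a form of the one in \cite{RXX}. For boundary stabilization in $BV$ without a source or a large shock, see \cite{CEGGP}.

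\begin{remark}
By Lemma~\ref{Lsteady}, every steady transonic shock with $a'(x^*)\ne0$ satisfies {\rm(H)} with $K$ a small ball. Also $\cV(b)\le\|b'\|_{L^\infty}$. Thus the existence and stability theorems of \cite{ZQY} hold under the sole condition $a'(x^*)>0$. The nozzle need not even be monotone.
\end{remark}

\begin{remark}
The set $K$ need not be small. For an isothermal or polytropic gas and $a'>0$ on $[0,L]$, a given supersonic inflow has a steady shock at every point of $(0,L)$, and the exit density decreases strictly with this point. Hence a slowly varying exit density drives a stable periodic shock across any prescribed compact part of $(0,L)$. Small jumps may be added to the data.
\end{remark}

\begin{remark}
We do not treat data of small amplitude but large variation per unit time, nor the full Euler system. Uniqueness is proved among admissible solutions, not among all bounded entropy solutions.
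\end{remark}

Section~\ref{s2} contains the linearization and the definition of admissible solutions. Theorem~\ref{t1} is proved in Section~\ref{s3}, and Theorems~\ref{t2} and~\ref{t3} in Section~\ref{s4}. The front tracking construction is in the Appendix.

\section{Preliminaries}\label{s2}

The letters $C$ and $c_0$ denote large and small positive constants which depend only on $a$, $p$ and the family in (H). We write $i'=3-i$, $\|\cdot\|=\|\cdot\|_{L^1}$, and $[\,\cdot\,]$ for the right trace minus the left trace. A background $U_*=U_{b_*}$, $b_*\in K$, has its shock at $x^*$. Since $\rho c$ is increasing, $[\rho]>0$ and $[p]>0$ there.

\subsection{Steady shocks and the linearized system}

Put
\[
m=a\rho u,\qquad B=\frac{u^2}2+\int_1^\rho\frac{c^2(r)}r\,dr,\qquad \Pi=a(\rho u^2+p),\qquad q=(m,B).
\]
Smooth flows satisfy $(a\rho)_t+m_x=0$ and $u_t+B_x=0$, so steady flows are those with constant $q$. Since $\det\partial q/\partial(\rho,u)=a(u^2-c^2)$, near each branch $U$ is a smooth function of $(a,q)$. Using $q$ instead of $U$ in the definition of $N$ gives an equivalent quantity. We have
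\begin{equation}\label{dPi}
d\Pi=u\,dm+a\rho\,dB+p\,da,
\end{equation}
and the Rankine--Hugoniot conditions for a jump of speed $s$ are
\begin{equation}\label{RH}
[m]=sa[\rho],\qquad[\Pi]=s[m].
\end{equation}
Denote linear perturbations of $U_*$ by a dot, and the displacement of the shock by $\zeta$. If the upstream flow and the exit density are unperturbed, then
\begin{equation}\label{linbc}
\dot m=a[\rho]s,\quad u\dot m+a\rho\dot B+a'[p]\zeta=0\quad\text{at }x^*+,\qquad a\rho\dot B=u\dot m\quad\text{at }L.
\end{equation}

\begin{lemma}\label{Lsteady}
Let the constants $(q_l,q_r,\gamma,s)$ be close to $(q_{l,*},q_{r,*},x^*,0)$. Suppose that they satisfy \eqref{bc} with data $b_*$, and \eqref{RH} at $x=\gamma$, up to an error $e$. Then
\[
|q_l-q_{l,*}|+|q_r-q_{r,*}|+|s|\le C(e+|\gamma-x^*|),\qquad|\gamma-x^*|\le C(e+|s|).
\]
Data near $b_*$ have a unique steady shock near $U_*$, and it is a $C^1$ function of the data.
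\end{lemma}
\begin{proof}
The inlet conditions determine $q_l$. For constant $\dot q$, \eqref{linbc} makes $\dot m$, $\dot B$, $s$ and $-a'(x^*)\zeta$ positive multiples of each other. Hence the five equations have an invertible Jacobian with respect to $(q_l,q_r,s)$, and also with respect to $(q_l,q_r,\gamma)$. Apply the implicit function theorem.
\end{proof}

In particular the family in (H) is Lipschitz in $b$. Let $\lambda_i=u+(-1)^ic$ and $Z=c/(a\rho)$. With coefficients evaluated at $U_*$, define
\begin{equation}\label{alpha}
\alpha_i=Z^{-1/2}\Big(\dot u+(-1)^i\frac c\rho\dot\rho\Big),\qquad y_i=\lambda_{i,*}\alpha_i=Z^{-1/2}\dot B+(-1)^iZ^{1/2}\dot m .
\end{equation}
The equations $a\dot\rho_t+\dot m_x=0$, $\dot u_t+\dot B_x=0$ become, on each branch,
\begin{equation}\label{lin}
\partial_t\alpha_i+\partial_xy_i=\kappa y_{i'},\qquad\kappa=-\frac{Z_*'}{2Z_*}\in C^1 .
\end{equation}
Conditions \eqref{linbc}, with $s=\zeta'$, become
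\begin{equation}\label{linbc2}
y_2+r_0y_1+k\zeta=0,\quad\zeta'=\mu(y_2-y_1)\quad\text{at }x^*+,\qquad y_1+r_Ly_2=0\quad\text{at }L.
\end{equation}
Here $r_0,r_L\in(0,1)$ are the values of $(c-u)/(c+u)$ at $x^*+$ and at $L$, and
\[
k=\frac{2Z^{1/2}a'[p]}{u+c}\Big|_{x^*+},\qquad\mu=\frac1{2Z^{1/2}a[\rho]}\Big|_{x^*+}>0 .
\]
Thus $k$ has the sign of $a'(x^*)$.

\subsection{Approximate and admissible solutions}

Let $\lambda_i(U,V)$ be the eigenvalues of $\mathbf A(U,V)=\int_0^1Df(U+r(V-U))\,dr$. They are symmetric in $U,V$, so on the diagonal their gradient in either argument is $\frac12\nabla\lambda_i$. Both fields are genuinely nonlinear. Let $\Lambda_j(\sigma;U)$ be the Lax wave curves, parametrized by the increment $\sigma$ of $\lambda_j$. Shocks correspond to $\sigma<0$.

\begin{definition}\label{Dapp}
Let $0\le\nu\le\eta$, and let $I$ be a compact interval of length at most $1$. An {\rm$(\eta,\nu)$-solution near $U_*$} on $I$ is a piecewise $C^1$ function, supersonic to the left and subsonic to the right of a piecewise $C^1$ curve $x=\gamma(t)$. Its other jumps lie on finitely many segments, the {\rm weak fronts}, which do not cross $\gamma$. It solves \eqref{euler} off the jumps and has the following properties.
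\begin{itemize}
\item[(a)] $|\gamma-x^*|$, $|\gamma'|$, $|q-q_*|$ on each side of $\gamma$, and $|\nabla_{t,x}q|$ off the jumps are at most $\eta$.
\item[(b)] Each weak front has a family $j$, a constant size $\sigma$ and a speed $s$. Its traces satisfy $|U^+-\Lambda_j(\sigma;U^-)|\le\nu|\sigma|$ and $|s-\lambda_j(U^-,U^+)|\le\nu$. Moreover $\int_I\sum\sigma_+^2\,dt\le\nu$, the sum being over the fronts present at time $t$.
\item[(c)] For $x\in\mathbb R$ let $W_j(t,x)$ be the sum of $|\sigma|$ over the $j$-fronts to the left of $x$. Then $W_j\le\eta$ and $\sum_t\|W_j(t+,\cdot)-W_j(t-,\cdot)\|_{L^\infty}\le\eta$.
\item[(d)] The errors in \eqref{bc}, and in \eqref{RH} along $\gamma$, have $L^1(I)$ norm at most $\nu$.
\end{itemize}
\end{definition}

For small $\eta$ we have
\begin{equation}\label{cross}
\int_I\ \sum_{\text{fronts within }r\text{ of }\gamma(t)}|\sigma|\,dt\le C\eta r .
\end{equation}
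Indeed, for almost every $r'$ all $j$-fronts cross the curve $x=\gamma(t)+r'$ in the same direction, with relative speed at least $c_0$. By (c), applied to $W_j$ along this curve, their total strength is at most $2\eta$. Integration over $|r'|<r$ gives \eqref{cross}. The same bound holds near $x=0$ and $x=L$.

\begin{definition}\label{Dadm}
A {\rm limit solution of size $\eta$} near $U_*$ is a limit in $C(I;L^1)$ of $(\eta,\nu)$-solutions as $\nu\to0$. A function is an {\rm admissible solution} if its time interval is a locally finite union of intervals on each of which it is a limit solution of size $\eta_0$ near some $U_{b_*}$, $b_*\in K$. The small constant $\eta_0$ is fixed in Lemma~\ref{L2}.
\end{definition}

At a weak front the Rankine--Hugoniot error and the production of mechanical energy are at most $Ce_\sigma$, where $e_\sigma=\nu|\sigma|+\sigma_+^2$. The transonic shock dissipates energy. Hence limit solutions are entropy weak solutions. By (a) and the analogue of \eqref{cross} at the ends, the traces there converge in $L^1(I)$, so \eqref{bc} holds for almost every $t$.

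The following result is proved in the Appendix.

\medskip\noindent\textbf{Theorem A.1} \textit{(Existence for unit time). There are $\epsilon_0,C_0>0$ with the following property. Let $b$ take values in $K$, let $0<\epsilon\le\epsilon_0$, and let $N(U_0,b(0))+\cV(b)\le\epsilon$. Then there is a limit solution of size $C_0\epsilon$ near $U_{b(0)}$ on $[0,1]$, with $U(0)=U_0$ and}
\begin{equation}\label{loc}
N(U(t),b(t))+\TV(\gamma')\le C_0\epsilon,\qquad\|U(t)-U(t')\|\le C_0\epsilon|t-t'| .
\end{equation}

We shall twice use weights $\theta_1,\theta_2$ depending on a large constant $\Theta$. On the supersonic side $\theta_1=\theta_2=\Theta$. On the subsonic side they are smooth functions of $x$ with values in $[1,\Theta]$, and $(\theta_1,\theta_2)$ equals $(\Theta,1)$ near $x^*$ and $(1,\Theta)$ near $L$. Thus waves arriving at the shock or the exit have weight $\Theta$, and waves emitted there have weight $1$.

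\section{Existence of the time-periodic entropy solution}\label{s3}

\subsection{$L^1$ estimate on a unit time interval}

Let $U,\tilde U$ be $(\eta,\nu)$-solutions near the same $U_*$ on $I=[t_0,t_1]$, with data $b,\tilde b$. Put
\[
\zeta=\tilde\gamma-\gamma,\quad\gamma^-=\min(\gamma,\tilde\gamma),\quad\gamma^+=\max(\gamma,\tilde\gamma),\quad\Omega_t=(0,\gamma^-)\cup(\gamma^+,L).
\]
In this subsection and the next, on $\Omega_t$,
\[
\lambda_i=\lambda_i(U,\tilde U),\qquad\alpha_i=l_i\cdot(\tilde U-U),\qquad y_i=\lambda_i\alpha_i .
\]
Here $l_i$ is the left eigenvector of $\mathbf A(U,\tilde U)$ whose second component is the value of $Z^{-1/2}/\rho$ at $(U+\tilde U)/2$. This agrees with \eqref{alpha} to first order and does not depend on $U_*$. The quantity
\[
d=\|\alpha\|_{L^1(\Omega_t)}+|\zeta|
\]
is equivalent to $\|\tilde U-U\|$.

At a weak front in $\Omega_t$ of either solution, with speed $s$, set
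\[
F_i=(\lambda_i-s)\alpha_i,\qquad G_i=\big[(\lambda_i-s)|\alpha_i|\big],\qquad\phi=|F_1^-|+|F_2^-| .
\]
Then $[F_i]$ and $G_i$ are the atoms of $\partial_t\alpha_i+\partial_xy_i$ and of $\partial_t|\alpha_i|+\partial_x(\lambda_i|\alpha_i|)$. If fronts of $U$ and $\tilde U$ coincide, we treat them as two consecutive jumps. Define the total error
\[
E(t)=\eta(d+\cT)+\omega+g_0+\sum_{\text{fronts in }\Omega_t}(|\sigma|\phi+e_\sigma).
\]
Here $\cT$ is the sum of the four traces of $|\alpha|$ on $\partial\Omega_t$, $\omega$ is the total strength of the weak fronts between $\gamma^-$ and $\gamma^+$, and $g_0$ is $|b-\tilde b|$ plus the errors in (d). The trace of $|\alpha|$ at $\gamma^-$ is denoted by $\cT_l$.

\begin{lemma}\label{L1}
Let $\eta$ be small. Off the fronts in $\Omega_t$, and at the fronts, respectively,
\begin{equation}\label{eq}
\partial_t\alpha_i+\partial_xy_i=\kappa y_{i'}+O(\eta|\alpha|),\qquad|[F_i]|+(G_i)_+\le C(|\sigma|\phi+e_\sigma).
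\end{equation}
For almost every $t$,
\begin{equation}\label{bcs}
\begin{gathered}
\alpha=O(E)\ \text{ at }0,\qquad y_1+r_Ly_2=O(E)\ \text{ at }L,\\
|y_2+r_0y_1+k\zeta|+|\zeta'-\mu(y_2-y_1)|\le C(E+\cT_l)\ \text{ at }\gamma^+ .
\end{gathered}
\end{equation}
With $g=\int_I|b-\tilde b|\,dt+\nu$ and $D=d(t_0)+g$,
\begin{equation}\label{crude}
\sup_Id\le CD,\qquad\int_IE\,dt\le C(\eta D+g).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the smooth part and the boundaries.} Subtract the equations for $U$ and $\tilde U$, and use $f(\tilde U)-f(U)=\mathbf A(\tilde U-U)$. Off the fronts, $\partial_t\alpha_i+\partial_xy_i$ is then a linear form in $\alpha$ whose coefficients are smooth in $(a,a',q,\tilde q,\nabla q,\nabla\tilde q)$. For $q=\tilde q\equiv q_*$ they are the coefficients of \eqref{lin}. With (a), this gives the first part of \eqref{eq}.

The differences $\tilde q(\tilde\gamma\pm)-q(\gamma\pm)$ equal the traces of $\tilde q-q$ at $\gamma^\pm$ up to $O(\omega+\eta|\zeta|)$. Subtract \eqref{RH} and \eqref{bc} for the two solutions. The resulting linear relations have coefficients within $O(\eta)$ of their values at $U_*$. Hence \eqref{linbc2} gives \eqref{bcs}.

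\emph{Step 2: the fronts.} Consider a $j$-front of $\tilde U$. For fronts of $U$ one exchanges the two solutions, which changes the sign of $\alpha$. We have $F_i=l_i\cdot\Phi$ with $\Phi=f(\tilde U)-f(U)-s(\tilde U-U)$. Since $|[\Phi]|\le Ce_\sigma$, $|[l_i]|\le C|\sigma|$ and $|\Phi^-|\le C\phi$, the bound for $[F_i]$ follows. By (b) and genuine nonlinearity,
\begin{equation}\label{gnl}
\begin{gathered}
|\lambda_{j'}^\pm-s|\ge c_0,\qquad[\lambda_j]=\sigma\big(\tfrac12+O(\eta)\big),\\
\lambda_j^--s=\lambda_j(U,\tilde U^-)-\lambda_j(\tilde U^+,\tilde U^-)+O(\nu)=-\varkappa\alpha_j^++O(|\alpha_{j'}^+|+\nu),
\end{gathered}
\end{equation}
with $c_0\le\varkappa\le C$. The sign of $\varkappa$ comes from $\partial\lambda_j/\partial\alpha_j=Z^{1/2}(\rho c)'/(2c)>0$ in the variables \eqref{alpha}.

Unless $\lambda_i^-<s<\lambda_i^+$, we have $G_i\le|[F_i]|$. In the remaining case \eqref{gnl} gives $i=j$, $\sigma>0$ and $|\lambda_j^\pm-s|\le\sigma$. It also gives $|\alpha_{j'}^+|\le C(\phi+e_\sigma)$, and then $|\alpha_j^\pm|\le C(\sigma+\phi+\nu)$. So $G_j\le C(\sigma\phi+e_\sigma)$, and \eqref{eq} is proved.

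We also have
\begin{equation}\label{own}
|F_j^-|\le-F_j^-+|G_j|+C\big(|F_{j'}^-|+|[F_1]|+|[F_2]|+\nu\big).
\end{equation}
If $\alpha_j^-\alpha_j^+\ge0$, this holds because \eqref{gnl} gives $F_j^-\le C(|F_{j'}^+|+\nu)$. Otherwise it holds because $|G_j|=|F_j^++F_j^-|\ge2|F_j^-|-|[F_j]|$.

\emph{Step 3: the integral estimates.} Let
\[
\cM=\sup_Id+\int_I\Big(\cT+\sum_{\rm fronts}\sum_i(|G_i|+|[F_i]|)\Big)dt .
\]
By \eqref{bcs}, $|\zeta'|$ and the traces of the components entering $\Omega_t$ are bounded by a constant times the sum of $d+E$ and the traces of those leaving it. Write $G_i=2(G_i)_+-|G_i|$. For large $\Theta$ we obtain
\[
\frac d{dt}\Big(\int_{\Omega_t}\sum_i\theta_i|\alpha_i|\,dx+|\zeta|\Big)+c_0\Big(\cT+\sum_{\rm fronts}\sum_i|G_i|\Big)\le C(d+E).
\]
Gronwall's inequality gives
\begin{equation}\label{M}
\cM\le C\Big(d(t_0)+\int_IE\,dt\Big).
\end{equation}

Let $W_j$ belong to $\tilde U$, and let $(v,\lambda)$ be either $(|\alpha_{j'}|,\lambda_{j'})$ or $(\alpha_j,\lambda_j)$. Integrate the time derivative of $\int_{\Omega_t}W_jv\,dx$ over $I$. A front contributes
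\[
W_j^+[(\lambda-s)v]+[W_j](\lambda^--s)v^-,
\]
where $[W_j]=|\sigma|$ at the $j$-fronts of $\tilde U$ and $[W_j]=0$ at all others. By (c), the first of these terms, the smooth part, the boundary terms and the jumps of $W_j$ in time all contribute $O(\eta\cM)$. The sign of $\lambda_{j'}-s$ is the same at all $j$-fronts. So, summing over the $j$-fronts of $\tilde U$ in $\Omega_t$,
\[
\int_I\sum|\sigma||F_{j'}^-|\,dt+\Big|\int_I\sum|\sigma|F_j^-\,dt\Big|\le C\eta\cM .
\]
Multiply \eqref{own} by $|\sigma|\le\eta$ and sum, and argue in the same way for $U$. This gives $\int_I\sum|\sigma|\phi\,dt\le C(\eta\cM+\nu)$. By \eqref{cross}, $\int_I\omega\,dt\le C\eta\sup_I|\zeta|$. Therefore $\int_IE\,dt\le C(\eta\cM+g)$. For small $\eta$, this and \eqref{M} prove \eqref{crude}.
\end{proof}

The first estimate in \eqref{crude} passes to limit solutions, with $\nu=0$. It implies that admissible solutions are determined by their data. Indeed, if two of them agree at some time, then for a short time afterwards both have size $3\eta_0$ near the same background.

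\subsection{A Lyapunov functional}

\begin{lemma}\label{L2}
For small $\eta_0$ there are a constant $c_1>0$ and real functionals $\cP,\cP^+,\xi$ of $(b_*,U,\tilde U)$ with the following properties. They are defined for states whose shock positions and values of $q$ are within $\eta_0$ of those of $U_*$.
\begin{itemize}
\item[(i)] $|\cP|\le Cd^2$ and $c_1d^2\le\cP^+\le Cd^2$. If $k>0$, then $\cP=\cP^+$.
\item[(ii)] Let $b_*$ change by $\Delta_1$, let $U,\tilde U$ change by $\Delta_2$ in $L^1$, and put $\Delta=\Delta_1d+\Delta_2$. Then $d,\xi$ change by $O(\Delta)$, and $\cP,\cP^+$ by $O(\Delta(d+\Delta))$.
\item[(iii)] For two limit solutions of size $\eta_0$ near $U_*$ on $[0,1]$, and $g=\int_0^1|b-\tilde b|\,dt$,
\begin{gather}
\cP(1)-\cP(0)\le-c_1\big(d(0)^2+d(1)^2\big)+Cg^2,\label{decay}\\
-\cP(0)\le C\big(\xi(t)^2+g^2\big)\qquad(0\le t\le1).\label{cone}
\end{gather}
Inequality \eqref{decay} holds for $\cP^+$ with $g$ replaced by $g+\int_0^1|\zeta|\,dt$.
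\item[(iv)] If $k<0$, there is $\alpha^0\in C^1_c(x^*+\eta_0,L)$, with $\|\alpha^0\|_{C^1}\le C$, such that $\zeta=0$ and $\alpha=\tau\alpha^0$, $\tau\ne0$, imply $\cP\le-\tau^2$ and $\tau\xi>0$.
\end{itemize}
\end{lemma}

\begin{proof}
We compute with $(\eta,\nu)$-solutions and let $\nu\to0$ at the end. All functionals below are Lipschitz in $t$. Put $E_1=E+\cT_l$ and $R=1+2\max|\kappa|$, the maximum being over both branches of all backgrounds.

\emph{Step 1: inverting the linearized operator.} At each time define $\psi$ on $[\gamma^+,L]$ and $\xi\in\mathbb R$ by
\begin{equation}\label{psi}
\begin{gathered}
-\partial_x\psi_i+\kappa\psi_{i'}=\alpha_i,\qquad\mu(\psi_2-\psi_1)(\gamma^+)=\zeta,\qquad(\psi_1+r_L\psi_2)(L)=0,\\
k\xi=-(\psi_2+r_0\psi_1)(\gamma^+).
\end{gathered}
\end{equation}
For the homogeneous problem, $\psi_2^2-\psi_1^2$ is constant, vanishes at $\gamma^+$, and equals $(1-r_L^2)\psi_2^2$ at $L$. So its only solution is zero. Hence the problem is uniquely solvable, even for a measure on the right side and nonzero data at both ends. The sup norm of the solution is bounded by $C$ times the mass of the measure plus the data. In particular $\|\psi\|_{L^\infty}+|\xi|\le Cd$.

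Differentiate \eqref{psi} in $t$. The motion of $\gamma^+$ produces terms $O(\eta(\cT+d))=O(E)$. By \eqref{eq} and \eqref{bcs}, for almost every $t$ the function $\partial_t\psi-y$ solves the same boundary value problem, with a measure of mass $O(E)$ and boundary data $O(E_1)$. Thus $\partial_t\psi=y+O(E_1)$ uniformly in $x$. Using \eqref{bcs} once more for $\xi$, we get
\begin{equation}\label{psit}
\partial_t\psi_i=\lambda_{i,*}(-\partial_x\psi_i+\kappa\psi_{i'})+O(\eta|\alpha|+E_1),\qquad\xi'=\zeta+O(E_1).
\end{equation}

\emph{Step 2: the energy of $\psi$.} Fix $\varepsilon>0$ with $\varepsilon e^{RL}\le\frac12(1-r_L^2)/(1+r_L^2)$ for all backgrounds. Set
\[
\cH=\int_{\gamma^+}^L\sum_i\frac{(-1)^i-\varepsilon e^{Rx}}{\lambda_{i,*}}\,\psi_i^2\,dx+\frac{k\xi^2}{\mu(1+r_0)},\qquad\cD=\|\psi\|_{L^2}^2+|\psi(\gamma^+)|^2+|\psi(L)|^2 .
\]
The integral in $\cH$ is nonnegative. At $\gamma^+$, \eqref{psi} gives
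\[
\psi_2^2-\psi_1^2+\frac{2k\xi\zeta}{\mu(1+r_0)}=-\frac{1-r_0}{1+r_0}(\psi_2-\psi_1)^2\le0 .
\]
Hence \eqref{psit} and an integration by parts yield, for either sign of $k$,
\begin{align}
\cH'&\le-\varepsilon|\psi(\gamma^+)|^2-\Big(\frac{1-r_L^2}{1+r_L^2}-\varepsilon e^{RL}\Big)|\psi(L)|^2-\varepsilon\int_{\gamma^+}^Le^{Rx}\big(R|\psi|^2+4\kappa\psi_1\psi_2\big)dx+CdE_1\notag\\
&\le-c_0\cD+CdE_1 .\label{H}
\end{align}

\emph{Step 3: removing the coupling.} Put
\begin{equation}\label{chi}
\chi_i=\frac{\kappa\lambda_{i',*}}{\lambda_{i',*}-\lambda_{i,*}},\qquad z_i=\alpha_i-\chi_i\psi_{i'} .
\end{equation}
By \eqref{psi} and \eqref{psit}, the leading part of $\partial_t(\chi_i\psi_{i'})+\partial_x(\lambda_i\chi_i\psi_{i'})$ is $\chi_i(\lambda_{i',*}-\lambda_{i,*})\alpha_{i'}$. It cancels the coupling term in \eqref{eq}. So, off the fronts,
\[
\partial_tz_i+\partial_x(\lambda_iz_i)=O(|\psi|+\eta|\alpha|+E_1).
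\]
At a front $\psi$ is continuous. Unless $\lambda_i^-<s<\lambda_i^+$, we have $[(\lambda_i-s)|z_i|]\le|[F_i]|+C|\sigma|d$. In the remaining case $|\lambda_i^\pm-s|\le\sigma$, so this jump is at most $G_i+C\sigma d$. The fronts therefore contribute at most $CE$ in total.

Since $|\zeta|\le C\cD^{1/2}$, \eqref{bcs} shows that $\lambda_2z_2+r_0\lambda_1z_1$ at $\gamma^+$ and $\lambda_1z_1+r_L\lambda_2z_2$ at $L$ are $O(\cD^{1/2}+E_1)$. Fix $\vartheta>0$ with $r_Le^{2\vartheta L}\le1$ for all backgrounds. Then
\[
\cF=\int_{\gamma^+}^L\big(e^{\vartheta x}|z_1|+e^{-\vartheta x}|z_2|\big)dx\quad\text{satisfies}\quad\cF'\le-c_0\cF+C(\cD^{1/2}+E_1).
\]
Let $\cQ=\cF^2+A_1\cH$ and $d_r=\|\alpha\|_{L^1(\gamma^+,L)}+|\zeta|$, so that $d_r\le C(\cF+\cD^{1/2})$. By \eqref{H}, for all large $A_1$,
\begin{equation}\label{Q}
\cQ'\le-c_0d_r^2+CA_1dE_1,
\end{equation}
with $c_0$ independent of $A_1$.

\emph{Step 4: the supersonic part.} By \eqref{eq} and \eqref{bcs}, $\cS=\int_0^{\gamma^-}e^{-Rx}(|\alpha_1|+|\alpha_2|)\,dx$ satisfies $\cS'\le-c_0(\cS+\cT_l)+CE$. With \eqref{crude} this gives
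\begin{equation}\label{S}
\sup\cS+\int_0^1\cT_l\,dt\le C(\cS(0)+\eta D+g),\qquad\cS(1)^2\le(1-c_0)\cS(0)^2+CD(\eta D+g).
\end{equation}
Lemma~\ref{L1} on $[t,1]$ gives $d(1)\le C(d_r(t)+\cS(t)+g)$. Integrating \eqref{Q}, we find $c_1>0$, independent of $A_1$, such that
\begin{equation}\label{Q1}
\cQ(1)\le\cQ(0)-3c_1d(1)^2+X,\qquad\cQ(t)\le\cQ(0)+X,\qquad X=CA_1D(\cS(0)+\eta D+g).
\end{equation}

\emph{Step 5: choice of the constants.} Define
\[
\cP=\cQ+A_2\cS^2+2c_1d^2 .
\]
If $k<0$, take a smooth cutoff $0\le\varphi\le1$, equal to $1$ near $x^*$ and supported in a short interval around it. Put $\alpha^0=-\varphi'Z_*^{-1/2}(1,1)$ for $x>x^*$ and $\alpha^0=0$ otherwise. For small $\eta_0$, $\zeta=0$ and $\alpha=\tau\alpha^0$, the solution of \eqref{psi} is
\[
\psi=\tau\varphi Z_*^{-1/2}(1,1),\qquad\xi=\tau(1+r_0)Z_*^{-1/2}(\gamma^+)/|k| .
\]
If the interval is short enough, then $\cH\le-c_0\tau^2$. Since $\cS=0$, we can fix $A_1$ so large that (iv) holds.

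Next take $A_2$ large, and then $\eta_0$ small. By Young's inequality, for $\eta\le\eta_0$,
\[
X+CA_2D(\eta D+g)\le c_1d(0)^2+c_0A_2\cS(0)^2+Cg^2,
\]
where $c_0<1$ is the constant in \eqref{S}. Now \eqref{S} and \eqref{Q1} give \eqref{decay}. They also give $-C\xi(t)^2\le\cQ(t)\le\cP(0)+Cg^2$, which is \eqref{cone}.

The functional $\cP^+$ is defined in the same way with $|k|$ in place of $k$. Then \eqref{bcs} holds with an additional error $O(|\zeta|)$. This only adds $|\zeta|$ to $E_1$, which proves the rest of (iii). Property (i) follows from the definitions.

For (ii), extend the supersonic and subsonic parts of $\alpha$ by zero. These parts, in $L^1$, and $\gamma,\tilde\gamma$ are Lipschitz functions of $U,\tilde U\in L^1$. All coefficients above are Lipschitz in $b_*$. So $\psi,\xi,\cF,\cS,d$ change by $O(\Delta)$, and (ii) follows.
\end{proof}

\subsection{Decay and the bound on the total variation}

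Write $N(t)=N(U(t),b(t))$. An admissible solution is called a \emph{$\delta$-solution} if $b$ takes values in $K$, $\cV(b)\le\delta$ and $N(t)\le\delta$ throughout. By Theorem~A.1 and uniqueness, it continues for one more unit of time. Moreover, on each unit interval starting at one of its times $t$, it is a limit solution of size $C\delta$ near $U_{b(t')}$ whenever $|t'-t|\le1$.

For two solutions let $\cP_n$ and $d_n$ be the values at time $n$, computed with $b_*=b(n)$. By Lemma~\ref{L2}(ii), replacing $b(n)$ by $b(n+1)$ changes $\cP$ by $O(\delta d^2)$. We fix $\delta$ so small that the preceding lemmas apply and \eqref{decay} gives
\begin{equation}\label{step}
\cP_{n+1}-\cP_n\le-\frac{c_1}2(d_n^2+d_{n+1}^2)+C\Big(\int_n^{n+1}|b-\tilde b|\,dt\Big)^2,
\end{equation}
together with its analogue for $\cP^+$.

\begin{lemma}\label{L3}
Two $\delta$-solutions on $[0,\infty)$ with the same boundary data satisfy $\cP_0\ge0$ and
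\[
\|U(t)-\tilde U(t)\|\le Ce^{-\beta t}\|U(0)-\tilde U(0)\|,
\]
where $\beta>0$ depends only on $a$, $p$ and the family in {\rm(H)}.
\end{lemma}
\begin{proof}
The sequence $\cP_n$ is bounded and $\cP_{n+1}\le\cP_n-c_0|\cP_n|$. So it is never negative, and $\frac{c_1}2d_n^2\le\cP_n\le(1-c_0)^n\cP_0$. Lemma~\ref{L1} covers the intermediate times.
\end{proof}

\begin{lemma}\label{L4}
A $\delta$-solution on $[0,n]$, $n\in\mathbb N$, satisfies, with $C$ independent of $n$,
\[
\sup_{[0,n]}N\le C(N(0)+\Gamma),\qquad\Gamma=\cV(b)+\sup_{[0,n]}|\gamma(t)-x_{b(t)}| .
\]
\end{lemma}
\begin{proof}
Let $\ell(t)=\limsup_{h\downarrow0}h^{-1}\|U(t+h)-U(t)\|$. Apply \eqref{step} for $\cP^+$ to $\tilde U=U(\cdot+h)$. Since $\cP^+$ is equivalent to $d^2$, iteration and Lemma~\ref{L1} give
\[
\sup_{[0,n]}d\le Cd(0)+C\max_{j<n}\int_j^{j+1}\big(|b(t+h)-b(t)|+|\gamma(t+h)-\gamma(t)|\big)dt .
\]
Divide by $h$ and use \eqref{loc} for $d(0)$. We obtain
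\[
\sup_{[0,n]}\ell\le C\Big(N(0)+\cV(b)+\max_{j<n}\int_j^{j+1}|\gamma'|\,dt\Big).
\]
Cut $[j,j+1]$ into $M$ equal parts, and compare $\gamma'$ with its mean on each part. By \eqref{loc},
\[
\int_j^{j+1}|\gamma'|\,dt\le CM\Gamma+\frac1M\TV(\gamma';[j,j+1])\le CM\Gamma+\frac CM\sup_{[0,n]}N .
\]

We claim that $N(t)\le C\ell(t)$ whenever \eqref{bc} holds at time $t$. By \eqref{euler}, the integral of $aU$ against a test function of $x$ is $C^1$ in $t$. Hence the measure $(m_x,\Pi_x-a'p)$ has mass at most $C\ell(t)$ on $(0,L)$. Its atom at $\gamma$ gives $|[m]|+|[\Pi]|\le C\ell$. On each side of $\gamma$, \eqref{dPi} and the chain rule in $BV$ give $\Pi_x-a'p=k_1m_x+k_2B_x$, with $|k_1|\le C$ and $k_2\ge c_0$. So $\TV(q)\le C\ell$ on each side. Lemma~\ref{Lsteady}, applied to the traces $q(\gamma\pm)$ with $s=0$ and $b_*=b(t)$, proves the claim.

The claim covers almost every $t$, and \eqref{loc} covers the other times. Thus $\sup N\le C(N(0)+M\Gamma+M^{-1}\sup N)$. Choose $M$ large.
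\end{proof}

\subsection{Global solutions and time-periodicity}

\begin{lemma}\label{L5}
Let $b:[0,\infty)\to K$ satisfy $\cV(b)\le\epsilon$, with $\epsilon>0$ small.\\
1) If $a'(x_b)>0$, every $U_0$ with $N(U_0,b(0))\le\epsilon$ generates a global solution with $N\le C\epsilon$.\\
2) If $a'(x_b)<0$, let $U_0^\tau$ be the state for which the pair $(U_{b(0)},U_0^\tau)$ has $\zeta=0$ and $\alpha=\tau\alpha^0$. Then for some $|\tau|\le C\epsilon$ it generates a global solution with $N\le C\epsilon$.
\end{lemma}
\begin{proof}
The state $U_0^\tau$ is well defined, since $\tilde U\mapsto\alpha$ is a local diffeomorphism at each $x$.

Let now $\cP_n,d_n,\xi_n$ refer to the pair $(U_{b(n)},U(n))$, with $b_*=b(n)$. On $[n,n+1]$ we compare $U$ with the steady solution $U_{b(n)}$, so that $g\le\epsilon$. The passage to $U_{b(n+1)}$ has $\Delta=O(\epsilon)$ in Lemma~\ref{L2}(ii). Hence, while $U$ is a $\delta$-solution,
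\begin{equation}\label{rec}
\cP_{n+1}-\cP_n\le-c_0(d_n^2+d_{n+1}^2)+C\epsilon^2 .
\end{equation}
There is a constant $A_3$, independent of $U_0$, such that
\begin{equation}\label{trap}
\cP_n\le-A_3\epsilon^2\quad\Longrightarrow\quad\cP_{n+1}<\cP_n\ \text{ and }\ \xi_n\xi_{n+1}>0 .
\end{equation}
The first conclusion follows from \eqref{rec} and $|\cP_n|\le Cd_n^2$. For the second, \eqref{cone} gives $C\xi(t)^2\ge(A_3-C)\epsilon^2$ on $[n,n+1]$. The function $\xi$ is continuous there, and the change of background alters it only by $O(\epsilon)$.

Consider data as in 1), or $U_0^\tau$ with $|\tau|\le\tau_0:=2A_3^{1/2}\epsilon$. By Theorem~A.1 the solution exists on $[0,2]$ with $N\le C\epsilon$. We say that it \emph{exits at $n$} if $n$ is the first index with $\cP_n<-A_3\epsilon^2$.

Suppose that it is a $\delta$-solution on $[0,n]$, $n\ge1$, and has not exited at any $j\le n$. By \eqref{rec}, $\cP_j\le C\epsilon^2$ for $j\le n$. Together with $\cP_j\ge-A_3\epsilon^2$, \eqref{rec} then gives $d_j\le C\epsilon$. Lemma~\ref{L1} gives $|\gamma(t)-x_{b(t)}|\le C\epsilon$ on $[0,n]$. By Lemma~\ref{L4} and Theorem~A.1, $N\le C\epsilon\le\delta$ on $[0,n+2]$, with $C$ independent of $n$. By induction, a solution which never exits is global and has $N\le C\epsilon$. This proves 1), since there $\cP_n\ge0$.

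For 2) we use a shooting argument of Wa\.zewski type. Let $S_\pm$ be the set of $\tau\in[-\tau_0,\tau_0]$ for which the solution exits at some $n$ with $\pm\xi_n>0$. These sets are disjoint, and by \eqref{trap} they contain every $\tau$ with an exit. By Lemma~\ref{L2}(iv), $\pm\tau_0\in S_\pm$.

Both sets are relatively open. Let $\tau\in S_+$ exit at $n$. By \eqref{trap}, $\cP_j>-A_3\epsilon^2$ for $j\le n-2$. By Lemma~\ref{L1} and induction on $j$, the same holds for nearby parameters. Their solutions are therefore $\delta$-solutions on $[0,n]$, and by continuity they have $\cP_n<-A_3\epsilon^2$ and $\xi_n>0$. They exit at $n$ or at $n-1$, and in the second case $\xi_{n-1}>0$ by \eqref{trap}. The argument for $S_-$ is the same. Since an interval is connected, some $\tau$ has no exit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}, parts 1) and 2)]
Let $U$ be a global solution from Lemma~\ref{L5}. Then $U(\cdot+T)$ has the same boundary data, and Lemma~\ref{L3} gives $\|U(t+T)-U(t)\|\le Ce^{-\beta t}$. So $U(t+jT)$ converges in $L^1$ as $j\to\infty$, locally uniformly in $t$, to a $T$-periodic function $U^{(T)}$. The shock curves converge too. The bounds $N\le C\epsilon$ and $|\gamma'|\le C\epsilon$ pass to the limit. By Lemma~\ref{L1}, on each unit interval $U^{(T)}$ equals the solution that Theorem~A.1 produces from its value at the left end. Hence it is admissible. Uniqueness follows from Lemma~\ref{L3} by letting the initial time tend to $-\infty$.
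\end{proof}

\subsection{$C^1$ regularity}

We use the classical local theory of Li and Yu \cite{LY}, in the following form. Suppose that the boundaries and the shock are noncharacteristic, and that the conditions on them can be solved for the emitted characteristic variables and the shock speed. Then piecewise $C^1$ data satisfying the compatibility conditions of orders $0$ and $1$ have a local piecewise $C^1$ solution with a $C^2$ shock. It continues as long as these properties hold uniformly and its $C^1$ norm stays bounded. Near $U_*$ the hypotheses hold by \eqref{linbc2}.

\begin{lemma}\label{L6}
Let $U$ be a global admissible solution with $N\le C\epsilon$, where $\epsilon$ is small. Suppose that $b'$ is uniformly continuous, $|b'|\le C\epsilon$, and that $U(0)$ is piecewise $C^1$ and compatible, with $|q_x|\le C\epsilon$. Then $U$ is piecewise $C^1$, $|\nabla q|+|\gamma''|\le C\epsilon$, and $\nabla q$ is uniformly continuous on each side of the shock.
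\end{lemma}
\begin{proof}
While it obeys the bounds in Definition~\ref{Dapp}(a), the local classical solution is an $(\eta_0,0)$-solution, and hence equals $U$. So for global regularity it suffices to prove $|\nabla q|\le C\epsilon$ a priori.

Let $Y_i=Z^{-1/2}B_t+(-1)^iZ^{1/2}m_t$, with $Z$ evaluated at $U$. Then $|Y|$ is equivalent to $|\nabla q|$, and $Y_i$ is $Z^{-1/2}\lambda_i$ times the time derivative of the $i$th Riemann invariant. A backward characteristic reaches $t=0$ or the boundary of its region within a fixed time $T_0$. During this time $U$ is within $C\epsilon$ of a single background $U_*$. Along the $i$th characteristic, the derivative of $Y_i$ is a quadratic polynomial in $Y$ without constant term. By \eqref{lin}, its linear part is $\lambda_{i,*}\kappa Y_{i'}+O(\epsilon)Y$.

Put $\Psi_i=Z_*^{-1/2}(B-B_*)+(-1)^iZ_*^{1/2}(m-m_*)=O(\epsilon)$. Then
\[
\partial_t\Psi_i=Y_i+O(\epsilon)Y,\qquad\partial_x\Psi_i=-Y_i/\lambda_{i,*}+\kappa\Psi_{i'}+O(\epsilon)Y .
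\]
With $\chi_i$ from \eqref{chi}, taken on either branch, we obtain along characteristics
\begin{equation}\label{char}
\frac d{dt}\big(Y_i-\lambda_{i,*}\chi_i\Psi_{i'}\big)=\mathcal R_i(x,q,Y),\qquad|\mathcal R_i|\le C(\epsilon+|Y|^2),\quad|\partial_Y\mathcal R_i|\le C(\epsilon+|Y|),
\end{equation}
where $\mathcal R_i$ is continuous. Differentiating \eqref{bc} and \eqref{RH}, and using $\gamma'=O(\epsilon)$, gives
\begin{equation}\label{charbc}
\begin{gathered}
Y=O(1)b'\ \text{ at }0,\qquad Y_1=-(r_L+O(\epsilon))Y_2+O(1)b'\ \text{ at }L,\\
Y_2=-(r_0+O(\epsilon))Y_1+O(1)Y(\gamma-)+O(1)\gamma'\ \text{ at }\gamma+ .
\end{gathered}
\end{equation}
The coefficients here are continuous functions of $\gamma$ and of the traces of $q$.

Let $r<1$ bound $r_0$ and $r_L$ on $K$. Let $M_l,M_r$ be the suprema of $\max_i|Y_i|$ in the two regions up to a given time. Integrating \eqref{char} back to the boundary or to $t=0$ gives
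\[
M_l\le C(\epsilon+M_l^2),\qquad M_r\le(r+C\epsilon)M_r+C(\epsilon+M_l+M_r^2).
\]
By continuity in time, $M_l+M_r\le C\epsilon$. So the classical solution is global, and $\gamma'=[m]/(a[\rho])$ gives $|\gamma''|\le C\epsilon$.

Finally, let $\varpi_l,\varpi_r$ be the limits as $h\downarrow0$ of the supremum of $\max_i|Y_i(P)-Y_i(P')|$, taken over points $P,P'$ of the same closed region with $|P-P'|\le h$. They are finite, and by compactness the times $t\le2T_0$ do not contribute. For later times the backward characteristics from $P$ and $P'$ stay $O(h)$ apart, and meet the boundary transversally at points $O(h)$ apart. So \eqref{char} and \eqref{charbc} give $\varpi_l\le C\epsilon\varpi_l$ and $\varpi_r\le(r+C\epsilon)\varpi_r+C\varpi_l$. Hence both vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}, part 3)]
On $[0,1]$ replace $b(t)$ by $b(2t^2-t^3)$. The new data are $C^1$, have zero derivative at $t=0$, and have derivative at most $2\epsilon$. Take the global solution $U$ of Lemma~\ref{L5}, starting from $U_{b(0)}$ or from $U_0^\tau$ according to the sign of $a'(x_b)$. These initial states equal $U_{b(0)}$ near the ends and near the shock, so they are compatible. Thus Lemma~\ref{L6} applies. By Lemma~\ref{L3}, used from time $1$ on, $U(\cdot+jT)\to U^{(T)}$. The Arzel\`a--Ascoli theorem transfers the regularity and the bounds to $U^{(T)}$.
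\end{proof}

\section{Stability, instability and the degenerate case}\label{s4}

\begin{proof}[Proof of Theorem~\ref{t2}]
Part 1) follows from Lemma~\ref{L5}, Lemma~\ref{L3} and the equivalence of $d$ with the $L^1$ distance.

In part 2), Lemma~\ref{L6} shows that $v=q-q^{(T)}$ has $C^1$ norm at most $C\epsilon$ on both components of $\Omega_t$. By 1), its $L^1$ norm there is at most $C\epsilon e^{-\beta t}$. The inequality $\|v\|_{L^\infty}^2\le C\|v\|_{L^1}\|v\|_{C^1}$ gives the pointwise decay. The estimate for the shock speeds then follows from \eqref{RH}.

In part 3), let $U_0$ be the state for which the pair $(U^{(T)}(0),U_0)$ has $\zeta=0$ and $\alpha=\tau\alpha^0$, with $\tau\ne0$ small. Then $\|U_0-U^{(T)}(0)\|_{BV}\le C|\tau|$, and $\cP_0<0$ by Lemma~\ref{L2}(iv). The solution continues as long as $N\le\delta$. By Lemma~\ref{L3} this cannot hold for all time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
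Suppose that such a solution exists, and let $\langle\cdot\rangle$ be the mean over a period. Here constants may depend on $U_*$ and $C_*$. By \eqref{euler} and the inlet conditions,
\[
\langle m\rangle=m_*,\qquad(\langle\Pi\rangle-\Pi_*)_x=a'(\langle p\rangle-p_*),\qquad(\langle\Pi\rangle-\Pi_*)(0)=0 .
\]
Let $J=\{|x-x^*|\le C_*\epsilon\}$. Outside $J$ we have $|U-U_*|\le C\epsilon$, and $\rho$ is a smooth function of $(a,m,\Pi)$ because the flow is not sonic. Taylor's formula gives
\[
|\langle\rho\rangle-\rho_*|+|\langle p\rangle-p_*|\le C\big(|\langle\Pi\rangle-\Pi_*|+\epsilon^2\big)\qquad\text{outside }J.
\]
Since $a'(x^*)=0$, we have $\int_J|a'|\,dx\le C\epsilon^2$. Gronwall's inequality gives $|\langle\Pi\rangle-\Pi_*|\le C\epsilon^2$ on $[0,L]$. At the exit this yields $\epsilon=\langle\rho\rangle-\rho_*\le C\epsilon^2$, which is false for small $\epsilon$.
\end{proof}

\section*{Appendix}

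\begin{proof}[Proof of Theorem A.1]
Take $b_*=b(0)$ and a small time step $h\le\epsilon$. We use Lax's solution of the Riemann problem and Glimm's interaction estimate (see \cite{Bressan}). The latter says that when weak waves of sizes $\sigma,\sigma'$ interact, the total size of each family changes by $O(|\sigma\sigma'|)$.

\emph{Step 1: the scheme.} Replace $b$ by $b(nh)$ on $[nh,(n+1)h)$. On each side of the initial shock, replace $q$ by a step function that samples it with $L^1$ error at most $h$. The approximate $q$ will be piecewise constant with straight jumps, so that $U$ is an exact steady flow between the jumps.

A \emph{node} is a point where two weak fronts meet (a collision), or where a weak front meets the transonic shock or the exit (a hit). At the times $nh$, the two ends of the nozzle and the positions of all jumps are also nodes. At a node we freeze $a$, solve the Riemann problem for $U_t+f(U)_x=0$, and convert the new states into values of $q$.

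At the inlet the solution consists of a $1$-wave and a $2$-wave. At the exit it is a $1$-wave, which exists because $\rho$ has nonzero derivative along $\Lambda_1$. At the transonic shock it is a new transonic shock with a $2$-wave on its right. This follows from the implicit function theorem: along a $2$-wave $a\rho\dot B=c\dot m$, and then the shock conditions in \eqref{linbc} with $\zeta=0$ force $\dot m=s=0$.

Each outgoing wave becomes a single front, except that at the times $nh$ rarefactions are cut into pieces of size at most $h$. A weak front gets the speed $\lambda_j(U^-,U^+)$ and the transonic shock gets its Rankine--Hugoniot speed, both computed at the node. As usual, we change the speeds of weak fronts by less than $h|\sigma|$, so that collisions and hits involve only two objects and avoid the times $nh$.

\emph{Step 2: the Glimm estimate.} The age of a front is the time since the node that created it. The vector $U^+-\Lambda_j(\sigma;U^-)$ is a $C^2$ function of $(a,\sigma)$. It vanishes for $\sigma=0$, and for the value of $a$ at that node. So it is $O(|\sigma|\cdot\text{age})$.

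At a node with $t>0$, let $\mathfrak a$ be the sum of $|\sigma|\cdot\text{age}$ over the incoming weak fronts. If the node is on the transonic shock, add to $\mathfrak a$ the distance the shock has travelled since its previous node. Let $\Delta b$ be the jump of the boundary data at a node at an end of the nozzle, and zero at other nodes. Put
\[
\cI=\mathfrak a+|\sigma\sigma'|\ \text{ at a collision},\qquad\cI=\mathfrak a+|\sigma|\ \text{ at a hit},\qquad\cI=\mathfrak a+|\Delta b|\ \text{ otherwise}.
\]
At each node, the total size of each family and the speed $\gamma'$ change by $O(\cI)$.

Suppose that two rarefaction fronts of family $j$ collide, with middle state $U^m$ at the node. The left one has speed at most $\lambda_j(U^m)-\sigma/4+C\,\text{age}$. The right one has speed at least $\lambda_j(U^m)+\sigma'/4-C\,\text{age}'$. Hence $\sigma+\sigma'\le C(\text{age}+\text{age}')$, and so $\sigma\sigma'\le C\mathfrak a$.

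Let $V=\sum\theta_j|\sigma|$. Let $Q=\sum|\sigma\sigma'|$ over the approaching pairs: a $2$-front to the left of a $1$-front, or two fronts of one family which are not both rarefactions. Cutting a rarefaction changes neither $V$ nor $Q$. Between nodes $V'\le CV$ and $Q$ is constant. A hit removes the weighted strength $\Theta|\sigma|$ and creates only $O(\cI)$. A collision of approaching fronts removes $|\sigma\sigma'|$ from $Q$. Apart from this, a node increases $V$ by at most $C\Theta\cI$ and $Q$ by at most $C(V+\epsilon)\cI$.

Take $\Theta$ large, and then $C_1$ large. As long as $V$ is small, the increment of $V+C_1Q$ at a node is at most $-\cI+C(\mathfrak a+|\Delta b|)$. Also $V(0+)\le C\epsilon$, and the sum of $\mathfrak a$ up to time $t$ is at most $\int_0^t(V+|\gamma'|)$. Therefore
\[
V(t)+\sum_{\text{nodes in }(0,t]}\cI\le C\epsilon+C\int_0^t(V+|\gamma'|)\,dt' .
\]
The Rankine--Hugoniot error on $\gamma$ is $O(h)$. So Lemma~\ref{Lsteady}, applied to the traces at the shock, gives
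\[
|\gamma'|+\sup_x|q-q_*|\le C(V+\epsilon+|\gamma-x^*|).
\]
By Gronwall's inequality, $V$, $\sum\cI$, $|\gamma-x^*|$, $|\gamma'|$ and $|q-q_*|$ are at most $C\epsilon$. For small $\epsilon$, induction over the nodes justifies the smallness used above.

\emph{Step 3: there are finitely many nodes.} The argument is of the kind used in \cite{AG}. Suppose that nodes accumulate for the first time at $t_*\in(nh,(n+1)h]$. On $(nh,t_*)$, neither the number of fronts nor the number to the left of the shock increases. So both are eventually constant, and the shock is then no longer hit from the left.

List the fronts, the shock and the exit from left to right. Take a maximal block of at least two consecutive entries in which each adjacent pair meets infinitely often. Speeds are bounded, so the width of the block tends to zero as $t\uparrow t_*$. Eventually the first entry meets only its right neighbour, and so it remains a $1$-front or the shock. Similarly the last entry remains a $2$-front or the exit. The shock and the exit are far apart. In every other case the width grows at a rate at least $c_0$ near $t_*$. This is a contradiction.

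\emph{Step 4: passage to the limit.} We check Definition~\ref{Dapp} with $\eta=C\epsilon$ and $\nu=Ch$. Property (a) was proved in Step 2. Property (d) and the pointwise bounds in (b) hold because all ages are at most $h$ and $b$ has bounded variation.

Just after a time $nh$ we have $\sum\sigma_+^2\le Ch$. At each later node this sum grows by at most $C\cI$, and the increase is carried for a time at most $h$. So $\int_0^1\sum\sigma_+^2\,dt\le Ch$.

At a node the total strength of the $j$-fronts increases by at most $C\cI$. So the increases sum to at most $C\epsilon$. Since the total strength is nonnegative and initially at most $C\epsilon$, the decreases also sum to at most $C\epsilon$. This proves (c).

The bounds \eqref{loc} hold for the approximations by Step 2, and because $U_t=0$ between the jumps. By Helly's theorem, a sequence with $h\to0$ converges in $C([0,1];L^1)$. The bounds pass to the limit by lower semicontinuity.
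\end{proof}

\end{document}
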